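\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}
{\endinnercustomthm}
\newcommand{\one}{\mathbf{1}}

\title{Tiling the Boolean lattice with isomorphic sublattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Let $L$ be a finite lattice. A partition of $2^{[n]}$ into sublattices isomorphic to $L$ can only exist if
\begin{description}
	\item[(1)] $L$ is distributive,
	\item[(2)] $|L|$ is a power of $2$.
\end{description}
We prove that for large $n$ these two conditions guarantee such a partition. This is the lattice version of a conjecture of Lonc on subposets, which was proved by Gruslys, Leader and Tomon.

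If $L$ satisfies (1) but not (2), we determine up to a constant factor how many elements of $2^{[n]}$ a family of disjoint sublattices isomorphic to $L$ must miss. For subposets this number is known to be bounded. For sublattices it is $\Theta(n^{r})$, where $r$ is an explicit parameter of $L$ that can be any nonnegative integer.
\end{abstract}

\section{Introduction}

The subsets of $[n]=\{1,\dots,n\}$, with the operations of union and intersection, form the \emph{Boolean lattice} $2^{[n]}$. A \emph{sublattice} of $2^{[n]}$ is a nonempty family closed under both operations. A \emph{copy} of a poset $P$ is a family which, ordered by inclusion, is isomorphic to $P$. A sublattice isomorphic to a lattice $L$ is a copy of $L$, but a copy of $L$ need not be a sublattice.

The simplest sublattices are the chains. Sands asked whether $2^{[n]}$ splits into chains of a given size $2^{a}$ when $n$ is large, and Griggs extended the question to all sizes. Both questions were answered by Lonc.

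\begin{theorem}[\cite{lonc}]\label{chains}
For every positive integer $h$ and all large $n$, there is a partition of $2^{[n]}$ into chains, all but at most one of which have size $h$.
\end{theorem}

Lonc conjectured that chains can be replaced by much more general posets. Gruslys, Leader and Tomon proved this, building on the work of Gruslys, Leader and Tan \cite{tiles} on tilings of $\mathbb{Z}^{d}$.

\begin{theorem}[\cite{poset}]\label{posetthm}
If a poset $P$ has a least and a greatest element and $|P|$ is a power of $2$, then for all large $n$ there is a partition of $2^{[n]}$ into copies of $P$.
\end{theorem}

Tomon \cite{almost} showed that without the condition on $|P|$, disjoint copies of $P$ can still cover all but boundedly many elements. He later proved \cite{packing} that for every poset $P$ and large $n$, at most $|P|+1$ elements need to be missed.

These theorems treat $2^{[n]}$ as an ordered set. Their proofs rely on the freedom to move a single element of a copy, for instance to replace the greatest element by a larger set. A sublattice usually has no such freedom, as its greatest element may be the union of two others. This leaves the following extension of the chain problem.

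\begin{question}\label{mainquestion}
For which finite lattices $L$ can $2^{[n]}$ be partitioned into sublattices isomorphic to $L$? When there is no partition, how many elements must remain uncovered?
\end{question}

We have not seen this question stated in print, and the results above answer neither part of it. We settle the first part completely, and the second up to a constant factor.

\begin{customthm}{A}\label{thmA}
Let $L$ be a finite lattice. Then $2^{[n]}$ can be partitioned into sublattices isomorphic to $L$ for all large $n$ if and only if $L$ is distributive and $|L|$ is a power of $2$.
\end{customthm}

Suppose now that $L$ is distributive and $|L|$ is not a power of $2$. Let $r(L)$ be the largest $r\geq 0$ for which there is an odd prime $p$ with the following property: whenever $x$ is the join of at most $2r$ join-irreducible elements of $L$, the number $|\{y\in L:y\geq x\}|$ is divisible by $p$. The empty join is the least element of $L$. Write $\binom{n}{\leq r}=\sum_{i=0}^{r}\binom{n}{i}$.

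\begin{customthm}{B}\label{thmB}
Let $L$ be a finite distributive lattice whose size is not a power of $2$, and let $r=r(L)$. Let $u(n,L)$ be the least number of elements of $2^{[n]}$ missed by a family of disjoint sublattices isomorphic to $L$. For all large $n$,
$$\binom{n}{\leq r}\leq u(n,L)\leq 2|L|^{3}\binom{n}{\leq r}.$$
\end{customthm}

For example, if $L$ is the product of $d$ three-element chains, then $r(L)=\lfloor (d-1)/2\rfloor$. Hence the bounded remainder of \cite{almost,packing} does not carry over to sublattices.

Section \ref{prelim} restates the problem in terms of set families and describes the plan of the proof. Section \ref{gridsection} constructs exact partitions of grids, and Section \ref{almostsection} deals with the remainder. The two main theorems are deduced in Section \ref{conclusion}, which ends with some remarks.

\section{Preliminaries}\label{prelim}

\subsection{Patterns and dilates}

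A \emph{grid} of dimension $d$ is a product $[h_{1}]\times\dots\times[h_{d}]$ with all \emph{sides} $h_{i}\geq 2$. It is a lattice under coordinatewise maximum and minimum. We identify subsets of $[n]$ with their characteristic vectors, so $2^{[n]}$ is isomorphic to the grid $[2]^{n}$. We write $\one_{T}$ for the indicator function of a set $T$, and $\delta_{x}$ for that of a point $x$.

A \emph{pattern} is a family $F\subset 2^{[k]}$, where $k\geq1$, that contains $\emptyset$ and $[k]$. A \emph{dilate} of $F$ in a lattice $Q$ is the image of $F$ under a lattice embedding $2^{[k]}\rightarrow Q$. A dilate in a sublattice of $Q$ is therefore a dilate in $Q$. The dilates in $2^{[n]}$ are the families
\begin{equation}\label{dilate}
\Big\{A_{0}\cup\bigcup_{i\in I}A_{i}:I\in F\Big\},
\end{equation}
where $A_{0},\dots,A_{k}$ are pairwise disjoint and $A_{1},\dots,A_{k}$ are nonempty. More generally, let $v_{1},\dots,v_{k}$ be nonzero vectors with nonnegative integer entries and disjoint supports. If $x$ and $x+v_{1}+\dots+v_{k}$ lie in a grid, then $\{x+\sum_{i\in I}v_{i}:I\in F\}$ is a dilate in that grid. We call $x$ its \emph{base} and the $v_{i}$ its \emph{steps}.

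Let $L$ be a distributive lattice with $|L|\geq 2$ and join-irreducible elements $j_{1},\dots,j_{k}$. By Birkhoff's representation theorem, $x\mapsto\{i:j_{i}\leq x\}$ is a lattice embedding of $L$ in $2^{[k]}$. Its image is a pattern, which we denote by $F_{L}$.

\begin{lemma}\label{birkhoff}
In any lattice, a dilate of $F_{L}$ is a sublattice isomorphic to $L$. In $2^{[n]}$, every sublattice isomorphic to $L$ is a dilate of $F_{L}$.
\end{lemma}

\begin{proof}
The first statement holds because a composition of embeddings is an embedding. For the second, let $\varphi:L\rightarrow 2^{[n]}$ be an embedding and put $A_{0}=\varphi(\min L)$. For $e\in\varphi(\max L)\setminus A_{0}$, there is a least $x$ with $e\in\varphi(x)$, as $\varphi$ preserves meets. This $x$ is join-irreducible, as $\varphi$ preserves joins. Put $e$ in $A_{i}$ if $x=j_{i}$. Then $\varphi(y)=A_{0}\cup\bigcup_{j_{i}\leq y}A_{i}$ for all $y\in L$. If $A_{i}$ were empty for some $i\in[k]$, then $j_{i}$ and its unique lower cover would have the same image.
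\end{proof}

For a pattern $F$ and $\tau\subset[k]$, define
$$\nu(\tau)=|\{I\in F:\tau\subset I\}|\qquad\mbox{and}\qquad g_{j}=\gcd\{\nu(\tau):|\tau|\leq j\}.$$
Thus $g_{0}=|F|$, each $g_{j+1}$ divides $g_{j}$, and $g_{j}=1$ for $j\geq k$. If $|F|$ is not a power of $2$, let $r(F)$ be the largest $r$ such that $g_{2r}$ has an odd prime divisor. For $F=F_{L}$, the number $\nu(\tau)$ counts the elements $y\geq\bigvee_{i\in\tau}j_{i}$, so $r(F_{L})=r(L)$.

\subsection{Outline of the proof}

Our arguments work for all patterns. The first step, carried out in Section \ref{gridsection}, is the following exact result.

\begin{theorem}\label{gridthm}
Let $F$ be a pattern and let $G$ be a grid such that every prime divisor of $|F|$ divides $|G|$. Then $G^{n}$ can be partitioned into dilates of $F$ for all large $n$.
\end{theorem}

For copies of a poset with a least and a greatest element, a grid theorem of this kind appears in \cite{almost}. As there, a general partition theorem reduces the task to finding a fractional partition and a modular one. We obtain the former from a polynomial identity and the latter from alternating sums of dilates. The second step, in Section \ref{almostsection}, uses Theorem \ref{gridthm} to control the remainder.

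\begin{theorem}\label{almostthm}
Let $F$ be a pattern whose size is not a power of $2$, and let $r=r(F)$. Every family of disjoint dilates of $F$ misses at least $\binom{n}{\leq r}$ elements of $2^{[n]}$. If $n$ is large, some such family misses at most $2|F|^{3}\binom{n}{\leq r}$ elements.
\end{theorem}

In Sections \ref{gridsection} and \ref{almostsection} the pattern $F\subset 2^{[k]}$ is fixed, $f=|F|$, and a dilate always means a dilate of $F$. Implied constants depend only on $F$.

\section{Partitioning grids into dilates}\label{gridsection}

\subsection{Weak partitions}

Let $\mathcal{T}$ be a family of subsets of a finite set $S$, and let $t$ be a positive integer. A finite multiset of members of $\mathcal{T}$ is a \emph{$t$-partition} if it covers each point of $S$ exactly $t$ times. It is a \emph{$(1\bmod t)$-partition} if the number of times it covers each point is congruent to $1$ modulo $t$. The next result is implicit in \cite{tiles} and is Theorem 5 of \cite{poset}.

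\begin{theorem}[\cite{tiles,poset}]\label{partitionthm}
Suppose that, for some $t$, both a $t$-partition and a $(1\bmod t)$-partition of $S$ can be formed from $\mathcal{T}$. Then for some $N$, there is a partition of $S^{N}$ into sets each of which is a product of one member of $\mathcal{T}$ and $N-1$ singletons, in some order.
\end{theorem}

If $S$ is a grid and $\mathcal{T}$ is the family of dilates in $S$, then the parts of this partition are dilates in $S^{N}$.

\subsection{Constructing the weak partitions}

We use the two-variable case of P\'olya's theorem on positive forms \cite[Theorem 56]{hlp}. It says that if a real polynomial is positive on $[0,1]$, then for all large $N$ its coefficients in the basis $z^{a}(1-z)^{N-a}$, $0\leq a\leq N$, are positive.

\begin{lemma}\label{fractional}
There is an $m$ such that every grid of dimension at least $m$ has a $t$-partition into dilates for some $t$.
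\end{lemma}

\begin{proof}
For $s\in\{1,2\}^{k}$ and $I\subset[k]$, write $s(I)=\sum_{i\in I}s_{i}$ and $|s|=s([k])$. Define
$$P_{s}(z)=\sum_{I\in F}z^{s(I)}(1-z)^{|s|-s(I)}.$$
As $\emptyset,[k]\in F$, we have $P_{s}(0)=P_{s}(1)=1$, and $P_{s}$ is positive on $[0,1]$.

These polynomials have no common complex root. Indeed, if $z$ were one, then $y=z/(1-z)$ would be nonzero and would satisfy $\sum_{I\in F}y^{s(I)}=0$ for every $s$. In the alternating sum of these equations only $I=[k]$ survives, so
$$0=\sum_{s}(-1)^{|s|}\sum_{I\in F}y^{s(I)}=(y^{2}-y)^{k}.$$
Hence $y=1$, which gives $f=0$, a contradiction.

Therefore $\sum_{s}b_{s}P_{s}=1$ for some $b_{s}\in\mathbb{Q}[z]$. Let $P=\sum_{s}P_{s}$, choose $w\in\mathbb{Q}[z]$ uniformly close to $1/P$ on $[0,1]$, and put
$$u_{s}=w+(1-wP)b_{s}.$$
Then $\sum_{s}u_{s}P_{s}=1$, and every $u_{s}$ is positive on $[0,1]$ if the approximation is good enough. By P\'olya's theorem, for a large $m$ there are positive rationals $c_{s,a}$ with
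$$u_{s}(z)=\sum_{a=0}^{m-|s|}c_{s,a}z^{a}(1-z)^{m-|s|-a}.$$
Comparing $\sum_{s}u_{s}P_{s}=1$ with $\sum_{j}\binom{m}{j}z^{j}(1-z)^{m-j}=1$, we get
\begin{equation}\label{levels}
\sum_{s,a}c_{s,a}\,|\{I\in F:a+s(I)=j\}|=\binom{m}{j}\qquad\mbox{for }0\leq j\leq m.
\end{equation}

For each pair $(s,a)$, spread the weight $c_{s,a}$ evenly over the dilates (\ref{dilate}) in $2^{[m]}$ with $|A_{0}|=a$ and $|A_{i}|=s_{i}$. By symmetry, sets of equal size are covered with equal weight, and by (\ref{levels}) this weight is $1$. Clearing denominators gives a $t$-partition of $2^{[m]}$.

Finally, let $d\geq m$. In $[h_{1}]\times\dots\times[h_{d}]$, consider all products of two-element sets in the first $m$ coordinates and singletons in the others. They are sublattices isomorphic to $2^{[m]}$, and they cover every point equally often. It remains to take a $t$-partition of each of them.
\end{proof}

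For the modular partition we prove a statement over the integers.

\begin{lemma}\label{signed}
Let $G=[h_{1}]\times\dots\times[h_{d}]$ be a grid with $d\geq 3k$. Suppose that the product of any $d-k+1$ of its sides is divisible by $f^{k}$. Then $\one_{G}$ is an integer combination of indicator functions of dilates. In particular, $G$ has a $(1\bmod t)$-partition into dilates for every $t$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the group generated by the indicator functions of the dilates in $G$. A \emph{$j$-difference} is a tensor product of functions on $[h_{1}],\dots,[h_{d}]$ in which $j$ factors have the form $\delta_{b}-\delta_{a}$ with $a<b$, and the others have the form $\delta_{a}$. Let $D_{j}$ be the group generated by the $j$-differences. Thus $D_{0}$ consists of all integer valued functions on $G$. The next two claims use only that $d\geq 3k$.

\begin{claim}\label{kdifference}
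Every $k$-difference is a signed sum of the indicator functions of $2^{k}$ dilates, all of whose steps have at most two nonzero coordinates.
\end{claim}

\begin{proof}
A $k$-difference can be written as
$$\sum_{\epsilon\in\{0,1\}^{k}}(-1)^{k-|\epsilon|}\,\delta_{y+\epsilon_{1}w_{1}+\dots+\epsilon_{k}w_{k}},$$
where $|\epsilon|=\sum_{i}\epsilon_{i}$ and $w_{1},\dots,w_{k}$ are positive multiples of distinct unit vectors. There are at least $2k$ other coordinates. Among them we can choose $k$, with unit vectors $e_{1},\dots,e_{k}$, such that one of the following two cases holds.

Case 1: $y$ is larger than $1$ in all chosen coordinates. Let $T_{\epsilon}$ be the dilate with base $y-\sum_{i}e_{i}$ and steps $e_{i}+\epsilon_{i}w_{i}$. The point of $T_{\epsilon}$ indexed by $I$ does not depend on $\epsilon_{i}$ for $i\notin I$. Hence in $\sum_{\epsilon}(-1)^{k-|\epsilon|}\one_{T_{\epsilon}}$ everything cancels except for the terms with $I=[k]$, and these form the given $k$-difference.

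Case 2: $y$ equals $1$ in all chosen coordinates. Let $T_{\epsilon}$ have base $y+\sum_{i}\epsilon_{i}w_{i}$ and steps $e_{i}+(1-\epsilon_{i})w_{i}$. Now the point indexed by $I$ does not depend on $\epsilon_{i}$ for $i\in I$. In the same alternating sum only the terms with $I=\emptyset$ remain, and again they form the given $k$-difference.
\end{proof}

\begin{claim}\label{multiple}
If $0\leq j<k$, then $fD_{j}\subset\Lambda+D_{j+1}$.
\end{claim}

\begin{proof}
Write a $j$-difference as $\psi\otimes\delta_{y}$, where $\psi$ is the product of its $j$ difference factors and $y$ lies in the grid $G'$ formed by the other coordinates. As $G'$ has dimension at least $k$, it contains a dilate $T$. We have $\psi\otimes\one_{T}\in\Lambda$ and
$$\psi\otimes\one_{T}-f\,\psi\otimes\delta_{y}=\sum_{y'\in T}\psi\otimes(\delta_{y'}-\delta_{y}).$$
Passing from $y$ to $y'$ one coordinate at a time shows that the right hand side lies in $D_{j+1}$.
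\end{proof}

The two claims give $D_{k}\subset\Lambda$ and $f^{k}D_{0}\subset\Lambda$. Now write $\one_{[h_{i}]}=h_{i}\delta_{1}+\psi_{i}$, where $\psi_{i}=\sum_{a=2}^{h_{i}}(\delta_{a}-\delta_{1})$, and expand the product
$$\one_{G}=\bigotimes_{i=1}^{d}(h_{i}\delta_{1}+\psi_{i}).$$
A term with at least $k$ factors $\psi_{i}$ lies in $D_{k}$. Every other term has at least $d-k+1$ factors $h_{i}\delta_{1}$, so it lies in $f^{k}D_{0}$. Thus $\one_{G}\in\Lambda$. Replacing the coefficients by their nonnegative residues modulo $t$ gives a $(1\bmod t)$-partition.
\end{proof}

\subsection{Proof of Theorem \ref{gridthm}}

\begin{proof}[Proof of Theorem \ref{gridthm}]
Let $S=G^{a}$ with $a$ large. If any $k-1$ sides of $S$ are omitted, the product of the others is a multiple of $|G|^{a-k+1}$, and hence of $f^{k}$. Lemma \ref{fractional} gives a $t$-partition of $S$ into dilates for some $t$, and Lemma \ref{signed} gives a $(1\bmod t)$-partition. By Theorem \ref{partitionthm}, some power $G^{aN}$ has a partition into dilates. For $n\geq aN$, the grid $G^{n}$ is a disjoint union of sublattices isomorphic to $G^{aN}$.
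\end{proof}

\section{Almost partitioning the Boolean lattice}\label{almostsection}

Throughout this section $f$ is not a power of $2$, and $r=r(F)$. We first describe the integer combinations of dilates by congruences, which yields the lower bound in Theorem \ref{almostthm}. Next we show that these congruences allow a remainder of size $O(n^{r})$. Finally, we turn the resulting signed solution into a family of disjoint dilates.

\subsection{Balanced functions}

For a function $v$ on $2^{[n]}$ and $U\subset[n]$, define
$$\mu_{U}(v)=\sum_{A\supset U}v(A),\qquad \widehat{v}(U)=\sum_{A}(-1)^{|A\cap U|}v(A),\qquad \|v\|=\sum_{A}|v(A)|.$$
We call $\mu_{U}(v)$ a \emph{moment of order} $|U|$. A function is determined by its moments, and
\begin{equation}\label{transform}
\widehat{v}(U)=\sum_{W\subset U}(-2)^{|W|}\mu_{W}(v).
\end{equation}
An integer valued $v$ is \emph{balanced} if $g_{|U|}$ divides $\mu_{U}(v)$ for every $U$. The indicator function of a dilate (\ref{dilate}) is balanced, since its moment at $U$ is either $0$ or $\nu(\tau)$, where $\tau=\{i\in[k]:A_{i}\cap U\neq\emptyset\}$ has at most $|U|$ elements. We write $\one$ for the constant function on $2^{[n]}$.

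Counting modulo $3$ was used by Gruslys and Letzter \cite{letzter} to obtain a logarithmic lower bound for packings of graphs in the hypercube. We combine such counting with the rank argument behind Rao's bound for orthogonal arrays \cite{rao}.

\begin{lemma}\label{lower}
If $2^{[n]}\setminus S$ can be partitioned into dilates, then $|S|\geq\binom{n}{\leq r}$.
\end{lemma}

\begin{proof}
Let $p$ be an odd prime dividing $g_{2r}$. The function $\one-\one_{S}$ is balanced. By (\ref{transform}), modulo $p$ we have $\widehat{\one_{S}}(\emptyset)\equiv 2^{n}$, and $\widehat{\one_{S}}(U)\equiv0$ for $1\leq|U|\leq 2r$. Let $M$ be the matrix over $\mathbb{F}_{p}$ with entries $(-1)^{|A\cap U|}$, whose rows are indexed by the sets $U$ of size at most $r$ and whose columns are indexed by $A\in S$. The $(U,U')$ entry of $MM^{\top}$ is $\widehat{\one_{S}}(U\triangle U')$. So $MM^{\top}$ is $2^{n}$ times the identity, and the rows of $M$ are linearly independent.
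\end{proof}

For disjoint $A,U\subset[n]$, let
$$\Delta_{A,U}=\sum_{U'\subset U}(-1)^{|U\setminus U'|}\delta_{A\cup U'}.$$
This is a $|U|$-difference, and
\begin{equation}\label{moments}
\mu_{W}(\Delta_{A,U})=\begin{cases}1&\mbox{if }U\subset W\subset A\cup U,\\ 0&\mbox{otherwise.}\end{cases}
\end{equation}
Call a dilate (\ref{dilate}) \emph{small} if $|A_{i}|\leq 2$ for all $i\in[k]$. The next lemma is an analogue of the theorems of Graver and Jurkat \cite{gj} and Wilson \cite{wilson} on signed designs.

\begin{lemma}\label{decomposition}
Let $n\geq 3k$. Every balanced function $v$ is a signed sum of at most $n^{O(1)}\|v\|$ indicator functions of small dilates, with repetitions allowed.
\end{lemma}

\begin{proof}
Let $U\subset[n]$ have size $j<k$, and let $\tau\subset[k]$ have size at most $j$. Choose distinct $l_{1},\dots,l_{k}\notin U$ and distinct $a_{i}\in U$ for $i\in\tau$. For $U'\subset U$, define a small dilate $T_{U'}$ as follows. Put $l_{i}$ in $A_{i}$ for every $i\in[k]$. Put $a_{i}$ in $A_{i}$ if $i\in\tau$ and $a_{i}\in U'$. Put the remaining elements of $U'$ in $A_{0}$. The point indexed by $I$ does not depend on whether $a_{i}\in U'$ for $i\in\tau\setminus I$, so
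$$\sum_{U'\subset U}(-1)^{|U\setminus U'|}\one_{T_{U'}}=\sum_{I\in F,\ \tau\subset I}\Delta_{\{l_{i}:i\in I\},U}.$$
By (\ref{moments}), this function has moment $\nu(\tau)$ at $U$, and its other moments of order at most $j$ vanish. An integer combination over $\tau$ gives a signed sum $w_{U}$ of $O(1)$ small dilates which has moment $g_{j}$ at $U$ and no other nonzero moment of order at most $j$.

Put $v_{0}=v$, and for $j=0,\dots,k-1$ let
$$v_{j+1}=v_{j}-\sum_{|U|=j}\frac{\mu_{U}(v_{j})}{g_{j}}\,w_{U}.$$
By induction, $v_{j}$ is balanced and its moments of order less than $j$ vanish. Each step uses $O(n^{k}\|v_{j}\|)$ dilates. Hence $v-v_{k}$ has a representation of the required size, and $\|v_{k}\|\leq n^{O(1)}\|v\|$.

It remains to represent $v_{k}$. For every $A\subset[n]$ we have
$$\delta_{A}=\sum_{U\subset A,\ |U|<k}\Delta_{\emptyset,U}+\sum_{U\subset A,\ |U|=k}\Delta_{\{a\in A:\,a<\min U\},U}.$$
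To check this, compare moments using (\ref{moments}): a set $W\subset A$ with $|W|\geq k$ is counted exactly once on the right, when $U$ consists of its $k$ largest elements. Multiply the identity by $v_{k}(A)$ and sum over $A$. The first sum disappears, as the coefficient of $\Delta_{\emptyset,U}$ becomes $\mu_{U}(v_{k})=0$. So $v_{k}$ is a signed sum of at most $n^{k}\|v_{k}\|$ functions that are $k$-differences, and Claim \ref{kdifference} applies to each of them.
\end{proof}

We now find a function of small support that satisfies the same congruences as $\one$. A similar use of the two ends of the cube occurs in Lee's decomposition of elementary symmetric polynomials into powers \cite{lee}.

\begin{lemma}\label{sparse}
For large $n$, there is a nonnegative integer valued function $\sigma$ such that $\one-\sigma$ is balanced and $\|\sigma\|\leq 2f\binom{n}{\leq r}$.
\end{lemma}

\begin{proof}
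Let $q(x)=\prod_{i=1}^{r}(2i-x)/(2i)$. The product of $r$ consecutive terms of an integer progression with difference $2$ is divisible by the odd part of $r!$, so $q$ maps $\mathbb{Z}$ into $\mathbb{Z}[1/2]$. Newton's formula then gives $q(x)=\sum_{i=0}^{r}c_{i}\binom{x}{i}$ with $c_{i}\in\mathbb{Z}[1/2]$. Define
$$\rho=\sum_{|W|\leq r}c_{|W|}(-2)^{-|W|}\Delta_{\emptyset,W}\qquad\mbox{and}\qquad \sigma_{0}(A)=2^{n-1}\big(\rho(A)+\rho([n]\setminus A)\big).$$
By (\ref{transform}) and (\ref{moments}), we have $\widehat{\rho}(U)=q(|U|)$, and so
$$\widehat{\sigma_{0}}(U)=2^{n-1}\big(1+(-1)^{|U|}\big)q(|U|).$$
This equals $2^{n}$ for $U=\emptyset$ and $0$ for $1\leq|U|\leq 2r+1$. By (\ref{transform}) and induction on the order, all moments of $\one-\sigma_{0}$ of order at most $2r+1$ vanish.

Let $2^{a}$ be the largest power of $2$ dividing $f$. The denominators of the values of $\rho$ are powers of $2$ bounded independently of $n$. So for large $n$ the values of $\sigma_{0}$ are integers divisible by $2^{a}$, and so is $\mu_{U}(\one)=2^{n-|U|}$ for $|U|<k$. As $g_{j}$ divides $2^{a}$ for $j\geq 2r+2$ and equals $1$ for $j\geq k$, the function $\one-\sigma_{0}$ is balanced.

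Obtain $\sigma$ by reducing the values of $\sigma_{0}$ modulo $f$ to the range $\{0,\dots,f-1\}$. Since every $g_{j}$ divides $f$, the function $\one-\sigma$ is still balanced. Finally, $\sigma(A)=0$ unless $|A|\leq r$ or $|A|\geq n-r$.
\end{proof}

\subsection{Proof of Theorem \ref{almostthm}}

We begin with a packing whose remainder has polynomial size. It comes from a product of chain partitions, as in \cite{almost}, with a single exceptional element in each factor, as in \cite{letzter}. We then improve it by cancelling the negative terms of a signed solution, in the spirit of Keevash's work on designs \cite{keevash}.

\begin{proof}[Proof of Theorem \ref{almostthm}]
The lower bound is Lemma \ref{lower}. We prove the upper bound in four steps.

\medskip\noindent\emph{Step 1: a first packing.}
Let $h\geq 3$ be the odd part of $f$. By Theorem \ref{gridthm}, fix $d$ such that $[2]^{d}\times[h]^{d}$ has a partition into dilates. Fix a large $m\geq 2k(h+1)$ with $2^{m}\equiv 1\pmod h$. Apply Theorem \ref{chains} to $2^{[m]}$ and cut up the exceptional chain. This partitions $2^{[m]}$ into chains of size $h$ and one singleton $\{*\}$.

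Write $n=b+mN$ with $d+2k\leq b<d+2k+m$. Split the coordinates into a set $B$ of size $b$ and $N$ \emph{blocks} of size $m$. The restriction of a point to a block is its \emph{letter} there, which we regard as an element of $2^{[m]}$. The \emph{type} of a point records, for each block, the part of the above partition that contains its letter. The points of one type form a \emph{box}. A box is a sublattice isomorphic to $[2]^{b}\times[h]^{j}$, where $j$ is the number of letters different from $*$.

Let $R$ be the union of the boxes with $j<d$. Then $|R|=O(n^{d-1})$, and every box outside $R$ has a partition into dilates.

\medskip\noindent\emph{Step 2: a signed solution.}
Take $\sigma$ from Lemma \ref{sparse}. Both $\one-\sigma$ and $\one-\one_{R}$ are balanced, so Lemma \ref{decomposition} applies to $\one_{R}-\sigma$. Every point $y$ is the least or the greatest element of a small dilate $T$, and then $\delta_{y}=\one_{T}-\one_{T\setminus\{y\}}$. We use this for each of the $\|\sigma\|$ unit masses of $\sigma$, and obtain
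\begin{equation}\label{signedR}
\one_{R}=\sum_{T\in\mathcal{A}}\one_{T}-\sum_{T\in\mathcal{B}}\one_{T}.
\end{equation}
Here $\mathcal{A}$ and $\mathcal{B}$ are multisets, and $|\mathcal{A}|+|\mathcal{B}|\leq n^{c}$ for an integer $c=c(F)$. Their members are small dilates, apart from $\|\sigma\|$ \emph{punctured} members of $\mathcal{B}$, which are small dilates with one point removed. Different occurrences of a set are treated as different members.

As $\one_{R}\geq 0$, whenever $y\in T\in\mathcal{B}$ we can choose a member $\pi(y,T)\in\mathcal{A}$ containing $y$, in such a way that $\pi(y,\cdot)$ is injective for each $y$. We say that $T$ and $\pi(y,T)$ are \emph{linked}. Each member is linked to at most $f$ others.

\medskip\noindent\emph{Step 3: separating the negative terms.}
A set of points $Z$ \emph{involves} a coordinate if that coordinate is not constant on $Z$. A block is \emph{free} for $Z$ if $Z$ involves none of its coordinates. Let $\ell=\max\{d,c+1\}$.

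\begin{claim}\label{probe}
Let $Z$ be nonempty, and suppose we are given at least $N/2$ blocks that are free for $Z$. Then at least $N/4$ of them can be selected so that, for every set $K$ of $\ell$ selected blocks, there is a set $V\subset\mathbb{Z}^{n}$ with the following properties.
\begin{description}
\item[(i)] The vectors of $V$ are supported on the blocks of $K$, and $0\in V$.
\item[(ii)] For every $z\in Z$, the set $z+V$ is a dilate.
\item[(iii)] For $z\in Z$ and $v\in V\setminus\{0\}$, the types of $z$ and $z+v$ differ exactly in the blocks of $K$, and $z+v$ has no letter $*$ in these blocks.
\end{description}
\end{claim}

\begin{proof}
In a free block all points of $Z$ have the same letter. Suppose first that in at least half of the given blocks this letter has at least $m/2$ zeros, and select those blocks. In each of them we can find $k$ zeros such that changing any nonempty subset of them to ones gives neither $*$ nor a letter from the original part. Indeed, there are $h+1$ disjoint $k$-sets of zeros, and each of the at most $h$ forbidden letters rules out at most one of them. Let $v_{i}$ be the characteristic vector of the set consisting of the $i$-th chosen zero of each block of $K$. Then $V=\{\sum_{i\in I}v_{i}:I\in F\}$ has the required properties.

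Otherwise, select the blocks whose letter has at least $m/2$ ones. Choose $k$ ones in each in the same way, and take $V=\{-\sum_{i\notin I}v_{i}:I\in F\}$.
\end{proof}

We go through the members of $\mathcal{A}$, and then through those of $\mathcal{B}$. For each member $T$ we define a set $Z_{T}$, and apply Claim \ref{probe} to $Z_{T}$ to obtain $K_{T}$ and $V_{T}$. We then put
$$H_{T}=Z_{T}+(V_{T}\setminus\{0\}).$$
By (i), the sums $z+v$ with $z\in Z_{T}$ and $v\in V_{T}$ are all distinct.

For $T\in\mathcal{A}$, let $Z_{T}=T$, and use only blocks that are free for $T$ and for every member linked to $T$. For $T\in\mathcal{B}$, let
$$Z_{T}=\bigcup_{y\in T}\big(y+V_{\pi(y,T)}\big),$$
and use the blocks that are free for $Z_{T}$. This union is disjoint, because the vectors of $V_{\pi(y,T)}$ vanish on the coordinates that $T$ involves. In both cases $Z_{T}$ is a disjoint union of dilates, contains $T$, has at most $f^{2}$ points, and involves at most $2k$ coordinates of $B$. Only boundedly many blocks are excluded, so the claim applies for large $n$.

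We choose the sets $K_{T}$ so that \emph{no box meets two of the sets $H_{T}$}. To see that this is possible, note that the sets constructed before $H_{T}$ have at most $f^{3}n^{c}$ points in total. Let $x$ be one of them and let $z\in Z_{T}$. By (iii), a point $z+v$ with $v\in V_{T}\setminus\{0\}$ can have the type of $x$ only if $K_{T}$ is the set of blocks in which the types of $z$ and $x$ differ. Thus at most $f^{5}n^{c}$ choices of $K_{T}$ are forbidden. At least $\binom{\lfloor N/4\rfloor}{\ell}=\Omega(n^{c+1})$ are available.

The sets $H_{T}$ are therefore pairwise disjoint. They avoid $R$ by (iii), as $\ell\geq d$. For $T\in\mathcal{A}$ we have
\begin{equation}\label{positive}
\one_{T}=\sum_{y\in T}\one_{y+V_{T}}-\one_{H_{T}}.
\end{equation}
For $T\in\mathcal{B}$ we have
\begin{equation}\label{negative}
\sum_{y\in T}\one_{y+V_{\pi(y,T)}}-\one_{T}=\sum_{z\in Z_{T}\setminus T}\one_{z+V_{T}}+\sum_{v\in V_{T}\setminus\{0\}}\one_{T+v}-\one_{H_{T}},
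\end{equation}
since both sides equal $\one_{Z_{T}\setminus T}$. The sets $T+v$ are dilates unless $T$ is punctured.

Substitute (\ref{positive}) into (\ref{signedR}), and then apply (\ref{negative}) to each $T\in\mathcal{B}$. As $\pi(y,\cdot)$ is injective, no term produced by (\ref{positive}) is used twice. We get
$$\one_{R}+\sum_{T\in\mathcal{A}}\one_{H_{T}}+\sum_{T\in\mathcal{B}}\one_{H_{T}}=\sum_{D\in\mathcal{D}}\one_{D}+\eta,$$
where $\mathcal{D}$ is a multiset of dilates, and $\eta\geq 0$ is the sum of the terms $\one_{T+v}$ with $T$ punctured. The left hand side is the indicator function of $R\cup\bigcup_{T}H_{T}$. Hence the members of $\mathcal{D}$ are pairwise disjoint and lie in this set. The number of its points that they miss is
$$\|\eta\|=(f-1)^{2}\|\sigma\|\leq 2f^{3}\binom{n}{\leq r}.$$

\medskip\noindent\emph{Step 4: partitioning the rest.}
We show that the complement of $R\cup\bigcup_{T}H_{T}$ has a partition into dilates. A box outside $R$ that meets no $H_{T}$ is partitioned as in Step 1. So fix $T$, and let $\Omega$ be the union of the boxes that meet $H_{T}$. These unions are disjoint from $R$ and from each other, so it suffices to partition $\Omega\setminus H_{T}$.

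As $b\geq d+2k$, there are $d$ coordinates of $B$ that $Z_{T}$ does not involve. Let $E$ consist of these coordinates and the blocks of $K_{T}$. Split each box of $\Omega$ into \emph{fibres}, two of its points being in the same fibre if they agree outside $E$. By (iii), each fibre is a sublattice isomorphic to $[2]^{d}\times[h]^{\ell}$. So every fibre that avoids $H_{T}$ has a partition into dilates.

The set $Z_{T}$ is constant on $E$, so its projection $Z'$ to the coordinates outside $E$ is a disjoint union of dilates. We have $H_{T}=Z'\times Y$ for some $Y\subset\{0,1\}^{E}$. The fibre through $(z',y)\in H_{T}$ has the form $\{z'\}\times\Gamma(y)$, where $\Gamma(y)$ depends only on $y$. Hence the fibres that meet $H_{T}$ have union $Z'\times Y'$, where $Y'=\bigcup_{y\in Y}\Gamma(y)$. What remains of them after removing $H_{T}$ is the union of the sets $Z'\times\{y\}$ with $y\in Y'\setminus Y$. Each of these is a disjoint union of dilates, which completes the proof.
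\end{proof}

\section{Conclusion}\label{conclusion}

We now return from patterns to lattices.

\begin{proof}[Proof of Theorem \ref{thmA}]
Every sublattice of $2^{[n]}$ is distributive, and the common size of the parts of a partition divides $2^{n}$. So the conditions are necessary. Conversely, suppose that they hold. The case $|L|=1$ is trivial. Otherwise, apply Theorem \ref{gridthm} with $F=F_{L}$ and $G=[2]$. By Lemma \ref{birkhoff}, the parts of the resulting partition are sublattices isomorphic to $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Lemma \ref{birkhoff}, the sublattices of $2^{[n]}$ isomorphic to $L$ are exactly the dilates of $F_{L}$. As $|F_{L}|=|L|$ and $r(F_{L})=r(L)$, both bounds follow from Theorem \ref{almostthm}.
\end{proof}

Theorem \ref{gridthm} also contains Theorem \ref{posetthm}. Indeed, let $P$ be a poset with a least element $0$ and a different greatest element. The sets $\{y\in P\setminus\{0\}:y\leq x\}$, $x\in P$, form a pattern, and all its dilates are copies of $P$.

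The Boolean lattice in Theorem \ref{thmA} may be replaced by a power of any finite lattice, as follows.

\begin{customthm}{C}
Let $L$ and $Q$ be finite lattices. If $L$ is distributive and every prime divisor of $|L|$ divides $|Q|$, then $Q^{n}$ can be partitioned into sublattices isomorphic to $L$ for all large $n$.
\end{customthm}

\begin{proof}
We may assume that $h=|L|\geq 2$. Tomon \cite[Theorem 5.1]{chainpaper} proved that a sufficiently high power of a poset with connected comparability graph has a partition into chains, all but at most one of size $h$. Take such a partition of $Q^{m}$, with $m$ so large that $h$ divides $|Q|^{m}$. The exceptional chain can then be cut into chains of size $h$ too. Products of chains are sublattices, so $Q^{md}$ is a disjoint union of sublattices isomorphic to $[h]^{d}$, and the same holds for $Q^{n}$ whenever $n\geq md$. For large $d$, Theorem \ref{gridthm} and Lemma \ref{birkhoff} apply to each of them.
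\end{proof}

When $L$ is not distributive, it is not enough to assume in addition that $L$ embeds in a power of $Q$, since a constant sequence in $Q^{n}$ may lie in no sublattice isomorphic to $L$. We leave that case open. We also do not know how large $n$ has to be in Theorem \ref{thmA}, or how far the factor $2|L|^{3}$ in Theorem \ref{thmB} can be reduced.

\end{document}
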